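\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\RO}{RO}
\DeclareMathOperator*{\holim}{holim}
\numberwithin{equation}{section}

\title[Equivariant ghosts and Burnside rings]{A short disproof of the equivariant generating hypotheses}
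\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P91, Secondary 55P42, 19A22}
\keywords{Equivariant generating hypothesis, ghosts, Burnside ring, stable cohomotopy}

\begin{document}
\begin{abstract}
Ma, Shi, Xu, and Zhang showed that, for every nontrivial finite group $G$, the homotopy-module functors on finite $G$-spectra are neither faithful nor full, even with all representation gradings at all subgroups. We give a shorter proof. It also yields their ghosts with arbitrarily long nonzero powers and their inequivalent spectra with isomorphic homotopy modules.

We detect the powers of their natural ghost by counting fixed points in a nonabelian group of order $p^3$. This replaces the equivariant splitting of a mapping spectrum, and the Segal conjecture is needed only for the group of order $p$. For nonfaithfulness alone, we give an elementary example with two free cells, defined by one formula at all primes.
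\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Freyd's generating hypothesis~\cite{Freyd} predicts that the functor $\pi_*$ is faithful on finite spectra. Bohmann~\cite{Bohmann} proposed an analog for $G$-spectra. Ma, Shi, Xu, and Zhang~\cite{MSXZ} recently disproved it, along with two weaker variants, for all nontrivial finite groups. This paper gives a shorter proof of their main results.

Let $G$ be a finite group. All $G$-spectra below are genuine, and \emph{finite} means compact. Consider the following three families, in which $H$ runs over the subgroups of $G$:
\begin{equation}\label{eq:families}
 \{G/H_+\wedge S^n\}_{n\in\Z},\qquad
 \{G/H_+\wedge S^V\}_{V\in\RO(G)},\qquad
 \{G_+\wedge_H S^W\}_{W\in\RO(H)}.
\end{equation}
Up to equivalence, each family is contained in the next. We call the members of the last one \emph{detectors}. Let $\mathcal C$ be the full subcategory of the homotopy category on the finite wedges from one of the families. The \emph{homotopy module} of $X$ is the additive functor
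\[
 h_{\mathcal C}(X)=[-,X]^G:\mathcal C^{\mathrm{op}}\longrightarrow\mathrm{Ab},
\]
and maps of modules are natural transformations. For the last family, the module consists of the groups $\pi_W^H(X)=[S^W,\Res_H^GX]^H$ and all stable operations between them.

\begin{conjecture}[Equivariant generating hypotheses~\cite{Bohmann,MSXZ}]\label{conj:gh}
The generating hypothesis for a family in~\eqref{eq:families} asserts that the corresponding functor $h_{\mathcal C}$ is faithful on finite $G$-spectra.
\end{conjecture}

A map $f$ is a \emph{ghost} if $\pi_W^H(f)=0$ for all $H$ and $W$, so that all three functors kill it. For a detector $Q=G_+\wedge_HS^W$, put
\[
 F_Q(X)=F(Q,X)^G\simeq(S^{-W}\wedge\Res_H^GX)^H.
\]
We call $f$ a \emph{strong ghost} if $F_Q(f)$ is a null map of spectra for every detector $Q$. Applying $\pi_0$ shows that strong ghosts are ghosts.

\medskip
\noindent\textbf{Convention.} From now on $G$ is nontrivial, $p$ is a prime divisor of $|G|$, and $C=\langle g\rangle\leq G$ is a subgroup of order $p$. We omit $\Sigma^\infty$ from the notation.
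\medskip

The following three theorems are due to Ma--Shi--Xu--Zhang~\cite[Section~1]{MSXZ}.

\begin{maintheorem}[Failure of faithfulness and fullness]\label{thm:A}
Both integrally and $p$-locally, each of the three functors $h_{\mathcal C}$ on finite $G$-spectra is
\begin{enumerate}
\item not faithful, so that every form of Conjecture~\ref{conj:gh} fails, and
\item not full.
\end{enumerate}
\end{maintheorem}

Nonfullness comes from an isomorphism of modules that no map realizes.

\begin{maintheorem}[Failure of classification]\label{thm:B}
There are finite, $p$-local $G$-spectra $A\not\simeq B$ with $h_{\mathcal C}(A)\cong h_{\mathcal C}(B)$ for all three choices of $\mathcal C$.
\end{maintheorem}

Both results follow from the case $m=0$, $n=2$ of the next one.

\begin{maintheorem}[Long ghost powers]\label{thm:C}
Given $m\geq0$ and $n\geq1$, there are a $G$-spectrum $Y$, built from finitely many free cells and annihilated by a power of $p$, and a strong ghost $f:Y\to Y$ with $p^mf^n\neq0$.
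\end{maintheorem}

A finite $G$-spectrum annihilated by a power of $p$ is its own $p$-localization, so it is also compact in the $p$-local category. Maps between such spectra, their homotopy modules, and maps between those modules are the same in the two settings. One example of this kind therefore settles the integral and $p$-local statements together.

\subsection*{Constructions and detections}
The formal part of our argument is taken from~\cite{MSXZ}: the reduction to $C$ by induction, the natural ghost, and the passage from a double ghost to Theorem~\ref{thm:B}. We prove these steps again in the form needed. What is new is the proof that nonzero ghosts, and nonzero powers of ghosts, exist.

\medskip
\noindent\textbf{(1) A Bockstein on two free cells.}
Let $M$ be the cofiber of $(p+1)-g:C_+\to C_+$. Its Bockstein $M\to\Sigma M$ has order $(p+1)^p-1$, and a multiple of order $p$ is a strong ghost. This proves Theorem~\ref{thm:A}(1) using no stable stem beyond $\pi_0S=\Z$. Multiples of Bocksteins were used as motivic ghosts by Ma--Xu~\cite{MX}.

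\medskip
\noindent\textbf{(2) Long ghosts from a fixed-point count.}
The natural ghost of~\cite{MSXZ} is
\[
 \Psi=(p-t)(1-g),\qquad t=[C/e]\in A(C),
\]
where $A(C)$ is the Burnside ring. Its factor $1-g$ has a precursor in stable module categories~\cite{BCCM}. In~\cite[Section~6]{MSXZ}, the powers of $\Psi$ are detected on $(\mathbb CP^\infty)^p$. That proof takes the May--Snaith--Zelewski splitting~\cite{MSZ}, a generalization of the Segal conjecture, for maps from $B\Z/p^2$ to $(\mathbb CP^\infty)^p$. It makes the splitting coherently $C$-equivariant and then applies the Segal conjecture for $C$.

We keep from that proof the action of $g$ on $N=\Z/p^2$ by $1+p$, and the idea of detecting $p-t$ by a mark. We then let $\Psi$ act on the equivariant cohomotopy of $BN\times BN$ through the \emph{first factor only}. The $p$ cosets of $N$ in $N\rtimes C$ define cohomotopy classes, which $g$ permutes cyclically. A single mark separates the coset $N$ from the others, since it is the only one that meets the center. That marks are visible in cohomotopy follows by a short induction from the Segal conjecture for $C$, due to Lin and Gunawardena. Their theorem, stated as Theorem~\ref{thm:lin}, is the only deep result we use.

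\medskip
\noindent\textbf{(3) Comparison.}
Table~\ref{table:comparison} lists the steps that change. Working modulo $p^k$ on the $k$th finite stage makes the examples finite and $p$-power torsion in one step.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\hline
Step & In \cite{MSXZ} & Here\\
\hline
Small free ghost & four cells, separate model at $p=2$ & two cells, one model\\
Detecting $p^m\Psi^n$ & equivariant May--Snaith--Zelewski splitting & one fixed-point count\\
 & and Lin--Gunawardena & and Lin--Gunawardena\\
Finite stages & tom Dieck and rational splittings & finiteness of $\pi_i(S/p^k)$\\
Torsion examples & ghost lemma and an identity for $p^p\Psi$ & part of the construction\\
\hline
\end{tabular}
\medskip
\caption{The two proofs.}\label{table:comparison}
\end{table}

\subsection*{Organization}
Section~\ref{sec:two-cell} constructs the two-cell ghost, and Section~\ref{sec:induction} induces it to $G$ to prove Theorem~\ref{thm:A}(1). Section~\ref{sec:natural} recalls the operation $\Psi$. Section~\ref{sec:long} proves Theorem~\ref{thm:C}, and Section~\ref{sec:nonfull} deduces Theorems~\ref{thm:B} and~\ref{thm:A}(2). Theorem~\ref{thm:C} also implies Theorem~\ref{thm:A}(1), so a reader who wants the shortest route to all three theorems may skip Section~\ref{sec:two-cell}.

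\section{\texorpdfstring{A ghost on two free cells for $C_p$}{A ghost on two free cells for Cp}}\label{sec:two-cell}

The detectors for $C$ are the spectra $S^V$, for $V\in\RO(C)$, and $C_+\wedge S^n$, for $n\in\Z$. Put
\[
 q=p+1,\qquad d=q^p-1,\qquad u=q-g\in\Z[C]=[C_+,C_+]^C.
\]
Note that $p^2$ divides $d$, and that $d=8$ when $p=2$. Form the cofiber sequence
\[
 C_+\xrightarrow{u}C_+\xrightarrow{\iota}M\xrightarrow{\delta}\Sigma C_+,
\]
and let $\beta=(\Sigma\iota)\delta:M\to\Sigma M$.

\begin{theorem}[Two-cell ghost]\label{thm:two-cell}
The map $(d/p)\beta$ is a strong ghost of additive order $p$.
\end{theorem}
\begin{proof}
The group $[C_+,M]^C\cong\Z[C]/(q-g)\cong\Z/d$ is generated by $\iota$, and $\iota u=0$. Hence the first map in the exact sequence
\[
 [\Sigma C_+,\Sigma M]^C\xrightarrow{(\Sigma u)^*}[\Sigma C_+,\Sigma M]^C
 \xrightarrow{\delta^*}[M,\Sigma M]^C
\]
is zero. So $\beta=\delta^*(\Sigma\iota)$ has order $d$, and $(d/p)\beta$ has order $p$.

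Fix a detector $Q$, and continue to write $g$ and $u$ for their images under the exact functor $F_Q$. For an endomorphism $a$ of the spectrum $F_Q(C_+)$, set
\[
 \lambda(a)=\Sigma\bigl(F_Q(\iota)\circ a\bigr)\circ F_Q(\delta).
\]
Then $\lambda$ is additive, $\lambda(1)=F_Q(\beta)$, and $\lambda(ua)=\lambda(au)=0$. We must show that $\lambda(d/p)=0$.

If $Q=S^V$, then $F_Q(C_+)\simeq S^{-|V|}$ by the Wirthm\"uller isomorphism. The degree of $g$ on this sphere is an integer whose $p$th power is $1$. Thus $u$ has degree $p$, or else $p=2$ and $u$ has degree $4$. In both cases $d/p$ is a multiple of $u$, so $\lambda(d/p)=0$.

If $Q=C_+\wedge S^n$, then $F_Q(C_+)$ is a wedge of $p$ spheres permuted cyclically by $g$. The projection $r$ onto one summand satisfies $\sum_{i=0}^{p-1}g^irg^{-i}=1$. The relations $\lambda(ga)=q\lambda(a)=\lambda(ag)$ show that $\lambda$ is invariant under conjugation by $g$, so $\lambda(1)=p\lambda(r)$. They also give $\lambda(r)=\lambda(g^pr)=q^p\lambda(r)$. Therefore $\lambda(d/p)=d\lambda(r)=0$.
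\end{proof}

\section{Passage to all finite groups}\label{sec:induction}

We need the following case of~\cite[Theorem~4.1]{MSXZ}.

\begin{lemma}\label{lem:induction}
The additive functor $\Ind_C^G=G_+\wedge_C(-)$ is faithful on homotopy categories and preserves strong ghosts.
\end{lemma}
\begin{proof}
By the double coset formula, $X$ is a natural summand of $\Res_C^G\Ind_C^GX$, which gives faithfulness. The same formula writes the restriction of a $G$-detector $Q$ as a finite wedge of $C$-detectors $Q_i$. Since induction is also right adjoint to restriction, $F_Q(\Ind_C^GX)\simeq\bigvee_iF_{Q_i}(X)$ naturally in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(1)}]
Inducing the map of Theorem~\ref{thm:two-cell} gives a ghost of order $p$ between finite $G$-spectra. Localization at $p$ tensors the groups of maps out of finite spectra with $\Z_{(p)}$, so the localized map is still a nonzero ghost.
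\end{proof}

\begin{remark}
The induced map defines a square-zero strong ghost of order $p$ on $\Ind_C^G(M\vee\Sigma M)$, which has four free cells. It is nonzero in the Borel category, because maps out of a free spectrum are the same there. This recovers the four-cell theorem~\cite[Theorem~2.1]{MSXZ}.
\end{remark}

\section{The natural ghost}\label{sec:natural}

For a finite group $P$, we identify the Burnside ring $A(P)$ with $\pi_0^PS$; see~\cite[Chapter~V]{LMS}. The \emph{mark} at $H\leq P$ is the ring map $\varphi^H:A(P)\to\Z$ given by $[T]\mapsto|T^H|$, or equivalently by the degree on geometric $H$-fixed points. An element of $A(P)$ is determined by its marks. In $A(C)=\Z\{1,t\}$ we have $t^2=pt$ and $\ker\varphi^C=\Z t$.

We model $C$-spectra by orthogonal spectra with $C$-action~\cite[Section~V.1]{MM}. As $C$ is abelian, $g$ acts on each $X$ by a natural $C$-map $g_X$, and $g_{X\wedge X'}=g_X\wedge g_{X'}$. Thus $A(C)$ and $\Z[C]$ act on all $C$-spectra by commuting natural endomorphisms.

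\begin{proposition}[{\cite[Proposition~5.2]{MSXZ}}]\label{prop:natural}
For every $C$-spectrum $X$, the endomorphism $\Psi_X=(p-t)(1-g_X)$ is a strong ghost.
\end{proposition}
\begin{proof}
We first check that $\Psi_Q=0$ for every detector $Q$. On $C_+\wedge S^n$, the element $t$ acts by its underlying degree $p$. On $S^V$, regard $g$ as an element of $[S^V,S^V]^C=A(C)$. Its mark at $C$ is $1$ when $V$ is an actual representation, and hence for all $V$ by multiplicativity. So $1-g_{S^V}$ lies in $\Z t$ and is killed by $p-t$.

Now give $K=F_Q(X)$ the trivial action, and let $\varepsilon:Q\wedge K\to X$ be evaluation. The map $F_Q(\Psi_X)$ is adjoint to $\Psi_X\circ\varepsilon=\varepsilon\circ(\Psi_Q\wedge\Id_K)=0$.
\end{proof}

\section{Long ghost powers}\label{sec:long}

In this section we prove Theorem~\ref{thm:C}. For a $P$-space $U$, write $\pi_P^0(U)=[U_+,S]^P$. This ring is contravariant in the pair $(P,U)$, where a map of pairs is a group homomorphism together with a map of spaces equivariant along it. For $U=*$ this is the usual contravariance of $A(P)$.

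\subsection{Burnside rings and cohomotopy}
For a group $Z$ of order $p$ and a $Z$-spectrum $R$, the Tate construction is $R^{tZ}=\Phi^ZF(EZ_+,R)$. A \emph{mod $p$ equivalence} is a map on whose cofiber $p$ acts invertibly.

\begin{theorem}[Lin~\cite{Lin}, Gunawardena~\cite{Gun,AGM}]\label{thm:lin}
If $Z$ has order $p$, the canonical map $S\to S^{tZ}$ is a mod $p$ equivalence.
\end{theorem}

Nikolaus~\cite{Nikolaus} has recently given a short proof of this theorem. The next lemma is a known consequence of Carlsson's theorem~\cite{Carlsson}, but it requires only Theorem~\ref{thm:lin}. Inductions of this kind are familiar from the Segal conjecture for cyclic groups~\cite{Ravenel,BBLR}.

\begin{lemma}\label{lem:injective}
Let $P$ be a finite $p$-group, and let $\eta:S\to R$ be a map of $P$-spectra whose underlying map is a mod $p$ equivalence. Then $\eta_*:A(P)\to\pi_0^PR$ is injective.
\end{lemma}
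\begin{proof}
We induct on $|P|$. For the trivial group, the composite $\Z\to\pi_0R\to\pi_0(R^\wedge_p)\cong\Z_p$ is injective. Let $P$ be nontrivial, and suppose that $\eta b=0$. By induction $b$ restricts to zero on every proper subgroup, so it remains to show that $\varphi^P(b)=0$.

Choose a central subgroup $Z$ of order $p$. Applying $\Phi^Z$ to $S\to R\to F(EP_+,R)$ gives a map of $P/Z$-spectra
\[
 \eta':S\longrightarrow\Phi^ZF(EP_+,R)\qquad\text{with}\qquad\eta'\circ\Phi^Zb=0.
\]
Its underlying map is $S\to S^{tZ}\to R^{tZ}$. The first arrow is a mod $p$ equivalence by Theorem~\ref{thm:lin}. So is the second, because $(-)^{tZ}$ is exact and inverts underlying equivalences. By induction $\Phi^Zb=0$ in $A(P/Z)$, and therefore $\varphi^P(b)=\varphi^{P/Z}(\Phi^Zb)=0$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $P$ be a finite $p$-group, and write $EP$ as the union of finite $P$-subcomplexes $U_1\subset U_2\subset\cdots$. If $b\in A(P)$ is nonzero, then for all large $k$ its image in $\pi_P^0(U_k)$ is not divisible by $p^k$.
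\end{corollary}
\begin{proof}
Lemma~\ref{lem:injective} applies to the canonical map from $S$ to
\[
 R=F(EP_+,S^\wedge_p)\simeq\holim_kF(U_{k+},S/p^k).
\]
The groups $[\Sigma U_{k+},S/p^k]^P$ are finite, since $U_k$ has finitely many cells, all free, and each nonequivariant group $\pi_i(S/p^k)$ is finite. The Milnor sequence therefore gives $\pi_0^PR=\lim_k[U_{k+},S/p^k]^P$. So $b$ has nonzero image in $[U_{k+},S/p^k]^P$ for all large $k$.
\end{proof}

\subsection{A fixed-point count}
Let $g$ act on $N=\Z/p^2$ by multiplication by $1+p$, and put $\Gamma=N\rtimes C$. The action is faithful, so the center of $\Gamma$ is the fixed subgroup $pN\subset N$, of order $p$. Write $E\Gamma$ as the union of finite $\Gamma$-subcomplexes $E_1\subset E_2\subset\cdots$, for instance the iterated joins of $\Gamma$. Define
\[
 L_k=E_k/N,\qquad X_k=L_{k+}\wedge S/p^k.
\]
The $C$-spectrum $X_k$ is built from finitely many free cells and is annihilated by $p^{2k}$.

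\begin{theorem}\label{thm:nonvanishing}
Let $c=\sum_{i=0}^{p-1}c_ig^i\in\Z[C]$ be nonzero. Then the endomorphism $(p-t)c$ of $X_k$ is nonzero for all large $k$.
\end{theorem}
\begin{proof}
After multiplying by a power of the automorphism $g$, we may assume that $c_0\neq0$. The $p$-group
\[
 P=\{(x,y)\in\Gamma\times\Gamma: xN=yN\}
\]
acts freely on $U_k=E_k\times E_k$, and the union of the $U_k$ is a model for $EP$. Dividing by $N\times N$ gives a map of pairs $(P,U_k)\to(C,L_k\times L_k)$. It induces an isomorphism on cohomotopy, by induction over cells: for one free orbit, both sides are the nonequivariant cohomotopy of a point. We obtain a ring map
\[
 \rho:A(P)\longrightarrow\pi_P^0(U_k)\cong\pi_C^0(L_k\times L_k)=[L_{k+}\wedge L_{k+},S]^C.
\]
Each stable endomorphism $w$ of $L_{k+}$ acts on the target by $w^*=(w\wedge\Id)^*$. We compute this action on the image of $\rho$ for $w=t$ and $w=g$.

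The operator $t^*$ is multiplication by $\rho(\bar t)$, where $\bar t=[P/(N\times N)]$ is the inflation of $t$. For $g^*$, let $\alpha(x,y)=(gxg^{-1},y)$. This automorphism of $P$ induces the identity of $C$, and $g\times\Id:U_k\to U_k$ is equivariant along it. The commutative diagram of pairs
\[
\begin{tikzcd}[column sep=large]
 (P,*)\arrow[d,"\alpha"'] & (P,U_k)\arrow[l]\arrow[r]\arrow[d,"{(\alpha,\,g\times\Id)}"] &
 (C,L_k\times L_k)\arrow[d,"{(\Id,\,g\times\Id)}"]\\
 (P,*) & (P,U_k)\arrow[l]\arrow[r] & (C,L_k\times L_k)
\end{tikzcd}
\]
shows that $g^*\rho=\rho\alpha^*$.

Let $P$ act on each coset $T_i=g^{-i}N\subset\Gamma$ by $(x,y)\cdot z=xzy^{-1}$. The map $z\mapsto g^{-1}z$ is an isomorphism of $P$-sets $\alpha^*T_i\cong T_{i+1}$. For the endomorphism $w=(p-t)c$ of $L_{k+}$, we conclude that
\[
 w^*\rho[T_0]=\rho(b),\qquad b=(p-\bar t)\sum_{i=0}^{p-1}c_i[T_i]\in A(P).
\]
Take the mark of $b$ at the diagonal subgroup $\Delta=\{(x,x):x\in\Gamma\}$. Since $\Delta$ maps onto $C$, we have $\varphi^\Delta(\bar t)=0$. The $\Delta$-fixed points of $T_i$ are the central elements of $\Gamma$ that lie in $T_i$. There are $p$ of them in $T_0$ and none in the other cosets. Hence
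\[
 \varphi^\Delta(b)=p^2c_0\neq0.
\]

The element $b$ does not depend on $k$. By Corollary~\ref{cor:finite}, for all large $k$ the class $\rho(b)$ is not divisible by $p^k$. Then $w$ is not divisible by $p^k$ in $[L_{k+},L_{k+}]^C$. The cofiber sequence $L_{k+}\xrightarrow{p^k}L_{k+}\xrightarrow{j}X_k$ gives $jw\neq0$. By naturality $jw=(p-t)c\circ j$, so $(p-t)c$ is nonzero on $X_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $(p-t)^2=p(p-t)$, we have
\[
 p^m\Psi^n=(p-t)c,\qquad c=p^{m+n-1}(1-g)^n.
\]
Sending $g$ to $e^{2\pi i/p}$ shows that $c\neq0$ in $\Z[C]$. By Theorem~\ref{thm:nonvanishing}, $p^m\Psi^n\neq0$ on some $X_k$. Proposition~\ref{prop:natural} and Lemma~\ref{lem:induction} show that $Y=\Ind_C^GX_k$ and $f=\Ind_C^G\Psi_{X_k}$ have the required properties.
\end{proof}

\section{Failure of classification and of fullness}\label{sec:nonfull}

The argument here follows~\cite[Section~7]{MSXZ}, where the splitting is attributed to Pirashvili--Redondo~\cite{PR}. Since our $Y$ is already torsion, one cofiber proves both remaining statements.

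\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $f:Y\to Y$ from Theorem~\ref{thm:C} with $f^2\neq0$. Choose a map of cofiber sequences
\[
\begin{tikzcd}[column sep=large]
 Y\arrow[r,"f"]\arrow[d,equal] & Y\arrow[r,"j"]\arrow[d,"f"] &
 D\arrow[r,"\partial"]\arrow[d,"s"] & \Sigma Y\arrow[d,equal]\\
 Y\arrow[r,"f^2"'] & Y\arrow[r,"i"'] & A\arrow[r,"\delta"'] & \Sigma Y,
\end{tikzcd}
\]
and put $B=Y\vee\Sigma Y$. The spectra $A$ and $B$ are finite and annihilated by a power of $p$.

Let $h$ be any of the three functors. It kills $f$ and $\Sigma f$, so it takes the last three terms of each row to a short exact sequence. Since $h(s)h(j)=h(i)h(f)=0$, there is a module map $\sigma:h(\Sigma Y)\to h(A)$ with $h(s)=\sigma h(\partial)$. Then $h(\delta)\sigma h(\partial)=h(\partial)$, and $h(\partial)$ is onto, so $\sigma$ is a section of $h(\delta)$. Thus
\[
 h(A)\cong h(Y)\oplus h(\Sigma Y)\cong h(B).
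\]

The groups $[Y,Y]^G$ and $[Y,\Sigma Y]^G$ are finite, because $Y$ is built from finitely many free cells and each of its underlying homotopy groups is finite. In the exact sequence
\[
 [Y,Y]^G\xrightarrow{i_*}[Y,A]^G\xrightarrow{\delta_*}[Y,\Sigma Y]^G,
\]
the map $i_*$ kills the nonzero element $f^2$. Therefore
\[
 |[Y,A]^G|<|[Y,Y]^G|\cdot|[Y,\Sigma Y]^G|=|[Y,B]^G|,
\]
and $A\not\simeq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(2)}]
Each family in~\eqref{eq:families} contains all the spectra $G/H_+\wedge S^n$. A map $A\to B$ inducing the isomorphism $h(A)\cong h(B)$ would therefore be an isomorphism on every $\pi_n^H$, and hence an equivalence. No such map exists, so $h$ is not full. As $A$ and $B$ are annihilated by a power of $p$, this holds both integrally and $p$-locally.
\end{proof}

\begin{remark}
In~\cite[Section~8]{MSXZ}, lower bounds for the flat, projective, and injective dimensions of homotopy modules are deduced formally from Theorem~\ref{thm:C}. That deduction applies unchanged to the spectra constructed here.
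\end{remark}

\end{document}
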